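# Recovering telomere lengths from senescence times: identifiability, resolution limit and minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the initial distribution of telomere lengths be recovered from the times at which cell lineages become senescent? We answer this question in the exact jump model, for any number of chromosomes and general cell-cycle durations. The distribution is identifiable if and only if the characteristic function of the shortening law is injective. In particular, identifiability fails for the uniform laws used in practice. Nevertheless, if shortenings are of size $1/N$, a density with $s$ derivatives can be reconstructed from the law of the senescence time with error $O(N^{-s})$, uniformly in the number of chromosomes. We also determine the pointwise minimax rate from $n$ observed lineages, jointly in $n$ and $N$.

## 1. Introduction

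### 1.1 The model

A cell has $k$ chromosomes, each carrying $\theta$ telomeres, and $d=\theta k$. The biological case is $\theta=2$. We allow $\theta=1$ in order to include the single-telomere model. The initial lengths $X_1,\dots,X_d$ are i.i.d. with law $F$ on $[0,\infty)$. We write $\bar F(x)=\mathbb P(X_1\ge x)$, and $f$ for the density when it exists.

At each division, independently for each chromosome, one of its telomeres is chosen uniformly and shortened by an independent copy of $Y/N$. Here $Y$ has a density $g$ on $[0,\delta]$, with mean $\mu$ and characteristic function $\phi(\zeta)=\mathbb E e^{\mathrm i\zeta Y}$. Let $V_m/N\in\mathbb R_+^d$ be the total shortening after $m$ divisions. The lineage becomes senescent at division
$$M=\min\{m:\ V_{m,i}>NX_i\text{ for some }i\}.$$

The cell-cycle durations $\tau_1,\tau_2,\dots>0$ are i.i.d. and independent of everything else. They have mean $1$, and $\mathbb Ee^{2\gamma\tau_1}<\infty$ for some $\gamma>0$. Put $T_m=\tau_1+\dots+\tau_m$. The **senescence time** is $T=T_M$. Only $F$ is unknown.

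For exponential $\tau_1$ these are, up to the unit of time, the two models of Olayé [1, §2.1].

### 1.2 Previous results

Following work on depolymerisation [3, 4], Olayé [1] replaces the model by a transport equation.

- From the exact law of $T$, he recovers a twice differentiable, exponentially decaying $f$ with error $O(1/N)$. The constant in his bound can grow exponentially with $k$.
- From $n$ samples, he obtains the bound $O(n^{-1/(8k)}+1/N)$ in a weighted supremum norm. For a single telomere the first term is $n^{-1/4}$.

The sequel [2] treats a single telomere. It approximates the forward model to order $N^{-2}$ by an advection–diffusion equation and proposes a numerical inversion, for which no error bound is proved.

The problems left open in [1, §6] include proving that $F\mapsto\operatorname{Law}(T)$ is injective, reaching estimation error $N^{-2}$, removing the exponential dependence on $k$, and treating non-exponential division times. To my knowledge, neither a uniqueness theorem nor a minimax lower bound was known.

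### 1.3 New results

**Theorem 1 (identifiability).** *Assume $g\in L^p$ for some $p>1$. For any $N,k,\theta$ and any law of $\tau_1$, the following are equivalent.*

*(a) The map $F\mapsto \operatorname{Law}(T)$ is injective on probability measures on $[0,\infty)$.*

*(b) It is injective on laws with a positive real-analytic density.*

*(c) The function $\phi$ is injective on $\mathbb R$.*

If $g$ is symmetric about its mean, then $\phi(\pi/\mu)=\phi(-\pi/\mu)$. So **the injectivity hoped for in [1] is false** for the uniform laws on $[0,1]$ and $[5,10]$, which are used there for the simulations and the yeast data.

Injectivity does hold for $g(y)=3(1-y)^2$ on $[0,1]$. Indeed, for $\xi>0$,
$$\operatorname{Im}\phi(\xi)=\frac{6(\xi^2/2-1+\cos\xi)}{\xi^3}>0,\qquad (\operatorname{Re}\phi)'(\xi)=-\frac{6(2+\cos\xi)}{\xi^4}\Big(\xi-\frac{3\sin\xi}{2+\cos\xi}\Big)<0.$$
The last bracket is positive because its derivative is $(1-\cos\xi)^2/(2+\cos\xi)^2$.

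For the quantitative results, fix an integer $s\ge1$, numbers $L,x_0>0$, and $\alpha\in(0,1)$. Let $\mathcal F$ be the set of densities $f\in C^s([0,\infty))$ with
$$\max_{0\le i\le s}\|f^{(i)}\|_\infty\le L,\qquad \bar F(x_0)\ge\alpha .$$
Some lower bounds use a non-degenerate self-intersection of the curve $\phi$:

**(X)** There are real $\xi_1\ne\xi_2$ with $\phi(\xi_1)=\phi(\xi_2)$, $\phi'(\xi_1)\phi'(\xi_2)\neq0$, and $\phi'(\xi_1)/\phi'(\xi_2)\notin(-\infty,0)\cup\{1\}$.

Every uniform law satisfies (X). If its support has length $\ell$, then $\phi$ vanishes at $2\pi j/\ell$ for $j=1,2,3$, and $|\phi'|=\ell/(2\pi j)$ there. The pairwise ratios of these three derivatives cannot all be negative.

**Theorem 2 (resolution from exact data).** *For every $g$, $s$ and $N>0$ there is an explicit reconstruction $\tilde f$, computed from $\operatorname{Law}(T)$, such that for every density $f\in W^{s,1}_{\rm loc}([0,\infty))$,*
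$$\|\tilde f-f\|_{L^p(\mathbb R_+)}\le C\,N^{-s}\,\|f^{(s)}\|_{L^p(\mathbb R_+)},\qquad 1\le p\le\infty .$$
*The constant $C$ depends only on $g$ and $s$.*

*Under (X), the order $N^{-s}$ is optimal: for all large $N$, two densities in $\mathcal F$ give the same law of $T$ and differ by at least $cN^{-s}$ at $x_0$.*

Under the hypotheses of [1], this gives error $N^{-2}$ with no dependence on $k$.

Now let $R_{n,N}=\inf_{\tilde f}\sup_{f\in\mathcal F}\mathbb E|\tilde f(x_0)-f(x_0)|$, where the infimum is over all estimators based on $n$ independent copies of $T$.

**Theorem 3 (minimax rate).** *Put*
$$r_{n,N}=n^{-\frac{s}{2s+1}}+\Big(N\log\big(e+nN^{-s-\frac12}\big)\Big)^{-\frac s2}+N^{-s}.$$
*There are positive constants $c,c_0,C,N_0$, independent of $n$ and $N$, such that for $N\ge N_0$:*

*(a) $R_{n,N}\le C\,r_{n,N}$ for all $n\geq 1$.*

*(b) $R_{n,N}\ge c\,r_{n,N}$ for all $n\le e^{c_0N}$. Under (X), this holds for all $n$.*

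There are thus three regimes.

1. Up to $n\approx N^{s+1/2}$, senescence times give the same rate as direct measurements of telomere lengths.
2. Beyond that, additional data help only logarithmically. For $N^{s+1}\le n\le e^{c_0N}$ the risk is of order $(N\log n)^{-s/2}$.
3. The resolution $N^{-s}$ of Theorem 2 is reached only when $\log n$ is of order $N$.

The constants in Theorem 3 depend on $k$, and the next statement shows that they must. Together with Theorem 2, it shows that the curse of dimensionality seen in [1] is absent for exact data and unavoidable for sampled data.

**Proposition 4.** *There are $c,N_0>0$, independent of $k$, such that $R_{n,N}\ge c$ whenever $N\ge N_0$ and $n\le\frac12e^{ck}$.*

We do not determine the rate when (X) fails and $n>e^{c_0N}$, and we do not optimise constants.

**Related ideas.** The link between univalence and completeness of convolution powers goes back to the study of generators of $L^1(0,\infty)$ [5]. Logarithmic rates are classical in Gaussian deconvolution [6], and [7] treats vanishing noise. Recovering the law of a random time from a stopped process is studied in [8]. Our forward map is nonlinear and is not a convolution, so those results do not apply directly.

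**Conventions.** We write $\hat u(\zeta)=\int e^{\mathrm i\zeta y}u(y)\,dy$, $\pi_j(t)=e^{-t}t^j/j!$ and $\Delta z_m=z_{m+1}-z_m$. Positive constants $c,C$ may change from line to line. They never depend on $n$, $N$, $f$, or the tuning parameters $\sigma,\Lambda,l$.

## 2. Exact reduction to one telomere

Let $S_j$ be a sum of $j$ independent copies of $Y$, and let $J=\min\{j:S_j>NX_1\}$. Define
$$q_j=\mathbb P(J>j)=\mathbb E\bar F(S_j/N),\qquad Q(t)=\sum_{j\ge0}\pi_j(t)q_j,$$
$$b_m=\mathbb P(M>m),\qquad a_m=b_m^{1/k}.$$

**Lemma 5.** *The laws of $T$ and $J$ determine each other, and*
$$Q(t)^\theta=\sum_{m\ge0}\pi_m(\theta t)\,a_m. \tag{1}$$
*Moreover, $T$ can be simulated from $d$ independent copies of $J$ without knowing $F$.*

*Proof.* We have $\mathbb Ee^{-zT}=\mathbb E[(\mathbb Ee^{-z\tau_1})^M]$ for $z>0$. So the law of $T$ determines the generating function of $M$ on an interval, and hence the sequence $(b_m)$.

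Indexed by divisions, the chromosomes are independent, as is also used in [9]. Therefore $a_m$ is the probability that a given chromosome survives $m$ divisions. If $\theta=1$, then $a_m=q_m$. If $\theta=2$, conditioning on the number of times the first end is chosen gives
$$a_m=2^{-m}\sum_{j=0}^m\binom mj q_jq_{m-j}.$$
In both cases (1) follows. Since $Q>0$, this determines $Q$, and hence $(q_j)$.

Conversely, give each telomere its own sequence of shortening amounts. This defines independent copies $J_1,\dots,J_d$ of $J$, and $M$ is the first division at which some telomere $i$ has been chosen $J_i$ times. ∎

Put
$$u_j(y)=\mathbb P(S_j\le y<S_{j+1}),\qquad w_t=\sum_j\pi_j(t)u_j,\qquad \kappa=(\phi-1)/\mathrm i .$$
The function $u_j$ is supported in $[0,(j+1)\delta]$ and has integral $\mu$. Also $\sum_ju_j=1$ on $\mathbb R_+$, $\kappa'(0)=\mu$, and
$$\mathbb P(J=j+1)=\mathbb Eu_j(NX_1),\qquad \hat u_j(\zeta)=\frac{\kappa(\zeta)}{\zeta}\phi(\zeta)^j,\qquad \hat w_t(\zeta)=\frac{\kappa(\zeta)}\zeta e^{\mathrm it\kappa(\zeta)}. \tag{2}$$
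When $F$ has a density, the law of $T$ therefore determines the linear functionals
$$D(t):=-NQ'(t)=\int_0^\infty f(y/N)\,w_t(y)\,dy,\qquad t\ge0. \tag{3}$$

## 3. Proof of Theorem 1

We use two classical results.

- **Walsh's theorem** [10]. A function that is continuous on a closed Jordan domain and analytic inside is a uniform limit of polynomials.
- **Nyman's theorem** [11, §4.7]. Suppose $u\in L^1(\mathbb R_+)$, $0\in\operatorname{supp}u$, and $\hat u$ has no zero in $\{\operatorname{Im}\zeta\ge0\}$. Then the right translates of $u$ span a dense subspace of $L^1(\mathbb R_+)$.

The implication (a)⇒(b) is trivial.

**(b)⇒(c).** Suppose $\phi(\xi_1)=\phi(\xi_2)$ with $\xi_1<\xi_2$, and set
$$H(y)=\int_{\xi_1}^{\xi_2}e^{\mathrm i\xi y}\big(\phi(\xi)-\phi(\xi_1)\big)\phi'(\xi)\,d\xi .$$
Then $\mathbb EH(S_j)$ is the integral of the polynomial $z^j(z-\phi(\xi_1))$ along a closed curve. So it vanishes for every $j\ge0$. In particular, $H(0)=0$.

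The function $H$ is entire and not identically zero. Its amplitude vanishes at both endpoints, so two integrations by parts give $|H(y)|+|H'(y)|\le C(1+y)^{-2}$ on $\mathbb R_+$.

Replace $H$ by its real or imaginary part, whichever is nonzero on $\mathbb R_+$. For small $c>0$, the functions $(1+y)^{-2}\pm cH'(y)$ are distinct positive analytic probability densities. Their tails are $(1+y)^{-1}\mp cH(y)$. Taken as densities of $NX_1$, they give the same sequence $(q_j)$, and hence the same law of $T$.

**(c)⇒(a).** Set $\phi(\infty)=0$. By the Riemann–Lebesgue lemma, $\phi$ is continuous on $\overline{\mathbb H}=\{\operatorname{Im}\zeta\ge0\}\cup\{\infty\}$. It has no real zero, since $\phi(\xi)=0$ would imply $\phi(-\xi)=0$. So it is injective on $\mathbb R\cup\{\infty\}$.

By the argument principle, $\phi$ is a homeomorphism of $\overline{\mathbb H}$ onto a closed Jordan domain, conformal in the interior. In particular, on $\overline{\mathbb H}$ it equals $0$ only at $\infty$ and equals $1$ only at $0$.

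We also have $0\in\operatorname{supp}g$. Indeed, suppose $Y\ge a>0$ almost surely. Koebe's quarter theorem on the disc of centre $\mathrm i\eta$ and radius $\eta$ gives
$$\phi(\mathrm i\eta)\ge\tfrac14\eta|\phi'(\mathrm i\eta)|\ge\tfrac14a\eta\,\phi(\mathrm i\eta),$$
which is false for large $\eta$. By (2), every $u_j$ thus satisfies the hypotheses of Nyman's theorem.

Suppose two laws give the same law of $T$, and let $\varrho$ be the difference of the corresponding laws of $NX_1$. By Lemma 5 and (2), $\int u_j\,d\varrho=0$ for all $j$. By the Hausdorff–Young inequality, $\hat u_{j_0}\in L^1(\mathbb R)$ for some $j_0\ge1$. The functions $u_j$ with $j\geq 1$ are continuous, so Fourier inversion gives
$$\int_{\mathbb R}\hat\varrho(-\xi)\,\hat u_{j_0}(\xi)\,\Phi(\xi)\,d\xi=0$$
whenever $\Phi$ is a polynomial in $\phi$. By Walsh's theorem, the same holds for every $\Phi$ that is continuous on $\overline{\mathbb H}$ and analytic inside.

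Take $\Phi(\zeta)=e^{\mathrm iy\zeta}/(1-\mathrm i\epsilon\zeta)$ with $y\ge0$, and let $\epsilon\downarrow0$. We obtain $\int u_{j_0}(z-y)\,\varrho(dz)=0$ for all $y\ge0$.

Integrating in $y$ shows that, for each $a>0$, the bounded function $x\mapsto\varrho((x,x+a])$ annihilates all right translates of $u_{j_0}$. By Nyman's theorem and right-continuity, this function vanishes on $\mathbb R_+$. So $\varrho=0$ on $(0,\infty)$. Since $\varrho$ has total mass zero, $\varrho=0$. ∎

## 4. Reconstruction from exact data

Even when $\phi$ is not injective on $\mathbb R$, it is injective near $0$. We use this to build sharply localised kernels from the functions $w_t$.

### 4.1 A contour estimate

Let $B\ge6$ be a constant depending only on $s$, to be fixed in §4.2. For $\sigma,\Lambda\ge1$, call an entire function $\chi$ a *$(\sigma,\Lambda)$-filter* if
$$|\chi(\xi+\mathrm i\eta)|\le\exp\big(B\Lambda-\sigma^2\xi^2/B+B\sigma^2\eta^2\big)\qquad(|\xi|\le\pi,\ |\eta|\le1). \tag{4}$$
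Let $\mathcal Q_r$ denote the square $\{|\xi|,|\eta|\le r\}$, with $r\le1$.

**Lemma 6.** *Let $\psi$ be analytic near $\mathcal Q_r$, with $\psi(0)=0$ and $\psi'(0)$ real, and let $C_0>0$. There is $A\ge1$ with the following property.*

*Suppose $\sigma^2\ge AN$, $\chi$ is a $(\sigma,\Lambda)$-filter, and $y,t\in[-C_0N,C_0N]$. Put $v=y-\psi'(0)t$ and $\eta_v=v/(4B\sigma^2)$. Then the polygonal path $\mathcal C_v$ through $-r,\ -r+\mathrm i\eta_v,\ r+\mathrm i\eta_v,\ r$ lies in $\mathcal Q_r$, and*
$$\int_{\mathcal C_v}\big|e^{\mathrm i(y\zeta-t\psi(\zeta))}\chi(\zeta)\big|\,|d\zeta|\le \frac C\sigma\exp\Big(B\Lambda-\frac{v^2}{8B\sigma^2}\Big).$$

*Proof.* For $A$ large we have $|v|\le r\sigma^2$, and
$$|t|\,|\psi(\zeta)-\psi'(0)\zeta|\le\sigma^2|\zeta|^2/(2B)\quad\text{on }\mathcal Q_r.$$
The integrand is then at most
$$\exp\big(B\Lambda-v\eta+2B\sigma^2\eta^2-\sigma^2\xi^2/(2B)\big).$$
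On the horizontal side, $-v\eta+2B\sigma^2\eta^2=-v^2/(8B\sigma^2)$, and integration in $\xi$ gives the stated bound.

On the vertical sides, $-v\eta+2B\sigma^2\eta^2\le0$. They contribute at most $2e^{B\Lambda-\sigma^2r^2/(2B)}$, which obeys the same bound because $|v|\le r\sigma^2$. ∎

### 4.2 A kernel of Jackson type

Let $h=\sigma/\sqrt\Lambda$, and let $K_0$ be the probability density
$$K_0(y)=\frac1Z\Big(\frac{\sin(y/h)}{y/h}\Big)^{2s+2}e^{-y^2/(2\sigma^2)} .$$
Since $h\le\sigma$, we have $Z\ge ch$. Define $K$ by $\hat K=1-(1-\hat K_0)^s$. It is a fixed linear combination of $K_0,\dots,K_0^{*s}$, and $1-\hat K$ vanishes to order at least $s$ at $0$. Hence
$$\int K=1,\qquad\int y^iK(y)\,dy=0\quad(0<i<s),\qquad\int(1+|y|/h)^{s+1}|K(y)|\,dy\le C. \tag{5}$$
Bounding $K_0$ by $C\sqrt\Lambda$ times a Gaussian density also gives
$$|K(y)|\le C\Lambda^{s/2}\sigma^{-1}e^{-y^2/(2s\sigma^2)}. \tag{6}$$

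The power of the sine quotient equals $\mathbb Ee^{\mathrm iWy}$ for a random variable $W$ with $|W|\le(2s+2)/h$. So
$$\hat K_0(\zeta)=\sqrt{2\pi}\,\sigma Z^{-1}\,\mathbb Ee^{-\sigma^2(\zeta+W)^2/2}.$$
Using $(\xi+W)^2\ge\xi^2/2-W^2$, we get
$$|\hat K_0(\xi+\mathrm i\eta)|\le \exp(C\Lambda-\sigma^2\xi^2/4+\sigma^2\eta^2/2).$$
We now fix $B$ so that $\hat K$ satisfies (4) on all of $\mathbb C$.

**Lemma 7.** *Fix $x_0>0$, $t_0=x_0/\mu$ and $\varepsilon\in(0,t_0)$. Put $y_0=Nx_0$ and $t_\pm=(t_0\pm\varepsilon)N$. There is $A\ge1$ such that, for $\sigma^2=AN$ and all $N,\Lambda\ge1$, some real function $\beta$ on $[t_-,t_+]$ satisfies $\int|\beta|\le Ce^{B\Lambda}$ and*
$$\int_{\mathbb R}(1+|y|)^{s+1}\,\big|\nu(y)-K(y-y_0)\big|\,dy\le Ce^{B\Lambda-cN},\qquad\text{where }\nu=\int_{t_-}^{t_+}\beta(t)w_t\,dt .$$
*The constants depend only on $g,s,x_0,\varepsilon$.*

*Proof.* Choose $r$ so that $\kappa$ is univalent near $\mathcal Q_r$. Take $A$ from Lemma 6 with $\psi=\kappa$ and $C_0=\max(x_0,2t_0)$. Define
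$$\Theta(\zeta)=e^{\mathrm iy_0\zeta}\hat K(\zeta)\frac{\zeta\kappa'(\zeta)}{\kappa(\zeta)},\qquad \beta(t)=\frac1{2\pi}\int_{-r}^r\Theta(\zeta)e^{-\mathrm it\kappa(\zeta)}\,d\zeta .$$
The function $\beta$ is real because $\kappa(-\xi)=-\overline{\kappa(\xi)}$. Lemma 6 gives $\int|\beta|\le Ce^{B\Lambda}$.

*Low frequencies.* For real $\xi$ with $|\xi|\le r/2$,
$$\int_{t_-}^{t_+}\beta(t)e^{\mathrm it\kappa(\xi)}dt=\frac1{2\pi \mathrm i}\int_{-r}^r\Theta(\zeta)\,\frac{e^{\mathrm it_-(\kappa(\xi)-\kappa(\zeta))}-e^{\mathrm it_+(\kappa(\xi)-\kappa(\zeta))}}{\kappa(\zeta)-\kappa(\xi)}\,d\zeta .$$
Let $v_\pm=y_0-\mu t_\pm=\mp\mu\varepsilon N$. The path $\mathcal C_{v_+}$ passes below $\xi$, and $\mathcal C_{v_-}$ passes above it. Neither path depends on $N$, so $|\kappa(\zeta)-\kappa(\xi)|\ge c$ on both.

Move the whole integral to $\mathcal C_{v_+}$. Then move the $t_-$ term alone to $\mathcal C_{v_-}$, which produces the residue $\Theta(\xi)/\kappa'(\xi)$. Since $|e^{\mathrm it\kappa(\xi)}|\le1$, Lemma 6 bounds both remaining integrals by $Ce^{B\Lambda-cN}$. By (2),
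$$\hat\nu(\xi)=e^{\mathrm iy_0\xi}\hat K(\xi)+O(e^{B\Lambda-cN}).$$

*High frequencies.* Since $Y$ has a density, $\operatorname{Re}\phi(\xi)\le1-c$ for $|\xi|>r/2$. Hence $|\hat\nu(\xi)|\le Ce^{B\Lambda-cN}/|\xi|$ there. Also $|\hat K(\xi)|\le e^{B\Lambda-AN\xi^2/B}$.

Plancherel's theorem now gives $\|\nu-K(\cdot-y_0)\|_2\le Ce^{B\Lambda-cN}$. Take a large constant $C'$. On $|y|\le C'N$, the claim follows by Cauchy–Schwarz. On $|y|>C'N$, it follows from (6), the support of $u_j$, and the Chernoff bound for the Poisson weights $\pi_j(t)$. ∎

### 4.3 Proof of the upper bound in Theorem 2

Let $\mathcal W$ be the space of mixtures of the $w_t$ by compactly supported finite signed measures in $t\geq 0$. We claim that for every $y_0\ge0$ there is $\nu_{y_0}\in\mathcal W$ with
$$\int y^i\nu_{y_0}(y)\,dy=y_0^i\quad(0\le i<s),\qquad\int(1+|y-y_0|)^{s+1}|\nu_{y_0}(y)|\,dy\le C(g,s). \tag{7}$$

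By (2), $\int y^iw_t(y)\,dy$ is a polynomial in $t$ of exact degree $i$. So the matrix $(\int y^iw_t)_{0\le i,t\le s-1}$ is invertible. Any moments of orders $0,\dots,s-1$ can therefore be matched by a combination of $w_0,\dots,w_{s-1}$. This proves (7) for bounded $y_0$.

For large $y_0$, apply Lemma 7 with $x_0=1$, with $y_0$ in place of $N$, and with $\Lambda=c'y_0$. Take $c'$ small enough that the error in that lemma is $O(e^{-cy_0})$. Then $h$ is a constant.

By (5), the resulting $\nu$ satisfies the inequality in (7), and it satisfies the moment identities up to $O(e^{-cy_0})$. Correct the moments by a combination of $w_0,\dots,w_{s-1}$ with coefficients $O(e^{-cy_0})$. This proves (7).

Now set
$$\tilde f(x)=\int f(y/N)\,\nu_{Nx}(y)\,dy.$$
By (1) and (3), this is computed from the law of $T$. Expand $f(\cdot/N)$ about $y_0=Nx$ by Taylor's formula with integral remainder. For $z$ between $y_0$ and $y$,
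$$|y-z|^{s-1}\le(1+|y-y_0|)^{s+1}(1+|z-y_0|)^{-2}.$$
So (7) gives
$$|\tilde f(x)-f(x)|\le CN^{-s}\int_0^\infty\frac{N\,|f^{(s)}(x')|}{(1+N|x'-x|)^2}\,dx' .$$
Young's inequality gives the bound in every $L^p$. Optimality is proved in §6.3. ∎

## 5. Proof of Theorem 3(a)

We estimate the law of $M$ on a window of divisions, insert the result in (1), and apply Lemma 7. Throughout, $f\in\mathcal F$ and $N$ is large. Put
$$\rho=nN^{-s-1/2},\qquad\mathcal L=\min\{N,\log(e+\rho)\}.$$
Then $r_{n,N}\asymp n^{-s/(2s+1)}+(N\mathcal L)^{-s/2}$.

Let $t_0=x_0/\mu$, $\varepsilon=\min\{t_0/4,\ \alpha/(8\mu L)\}$ and $C_1=\max\{1,4t_0\}$. The window is
$$\mathcal I=\{m\in\mathbb Z:\ |m/(\theta N)-t_0|\le3\varepsilon\}\subset[\varepsilon N,C_1N].$$
Let $p_m=N\,\mathbb P(M=m)$. For $m\le0$ we have $b_m=1$ and $p_m=0$. Since $f\le L$, we have $p_m\le kL\mu$ for all $m$.

**Proposition 8.** *There are estimators $\tilde b_j,\tilde p_j$ such that, for all $j\in\mathcal I$,*
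$$\mathbb E|\tilde b_j-b_j|+\mathbb E|\tilde p_j-p_j|\le C\big(n^{-s/(2s+1)}+N^{-s/2}\big)e^{-c\mathcal L}.$$

The factor $e^{-c\mathcal L}$ will pay for the amplification $e^{B\Lambda}$ in Lemma 7. We prove the proposition in §§5.1–5.3.

### 5.1 The law of $M$ is very smooth

**Lemma 9.** *Let $z$ be either of the sequences $b,p$. Let $s\le l\le N$ and $m\ge\varepsilon N/4$. Then*
$$|\Delta^iz_m|\le CN^{-i}\quad(0\le i\le s),\qquad|\Delta^iz_m|\le C^iN^{-s}(l/N)^{(i-s)/2}\quad(s\le i\le l).$$

*Proof.* Let $G$ be the law of $V_1$. Let $PH(y)=\mathbb EH(y+V_1)$, acting on bounded functions on $\mathbb R_+^d$. We first show, by Foguel's argument for the zero–two law [12], that
$$\|(P-1)P^m\|_{\infty\to\infty}\le C(m+1)^{-1/2}. \tag{8}$$

The measure $G^{*2}$ has a nonzero absolutely continuous part. So the absolutely continuous part of $G^{*4}$ has positive density on a ball, and that of $G^{*4i}$ has positive density on a ball $i$ times larger. As $V_1$ is bounded, it follows that $G_1:=G^{*m_0}\wedge G^{*(m_0+1)}\ne0$ for some $m_0$.

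The measure $G^{*(m_0+1)}$ dominates both $G_1$ and $G_1*G$. Hence
$$G^{*(m_0+1)}=G_1*E+G_2,\qquad E=(\delta_0+G)/2,\quad G_2\ge0 .$$
By the unimodality of binomial coefficients, the total variation norm of $(G-\delta_0)*E^{*i}$ is at most $C(i+1)^{-1/2}$. Expanding $(G_1*E+G_2)^{*m}$ gives
$$\|(G-\delta_0)*G^{*(m_0+1)m}\|\le C\,\mathbb E\big(1+\operatorname{Bin}(m,\|G_1\|)\big)^{-1/2}\le C(m+1)^{-1/2}.$$
Since $P$ is a contraction, (8) follows.

Let $\Pi(y)=\prod_i\bar F(y_i/N)$, so that $b_m=P^m\Pi(0)$. The derivatives of $\Pi$ of order $i\le s+1$ are $O(N^{-i})$. Thus $z_m=P^{m-1}H(0)$, where $H=P\Pi$ or $H=N(1-P)\Pi$, and
$$\|(P-1)^iH\|_\infty\le CN^{-i}\qquad (i\le s).$$
This gives the first bound. For the second, (8) gives
$$\|(P-1)^{i-s}P^{m-1}\|\le\|(P-1)P^{\lfloor(m-1)/l\rfloor}\|^{i-s}\le(Cl/m)^{(i-s)/2}.$$
Apply this operator to $(P-1)^sH$. ∎

### 5.2 A filter with exponentially small bias

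Let $\Lambda,l$ be integers with $s\le l\le\min(\Lambda,N)$, and let $\sqrt{A_1N}\le\sigma\le\sqrt{A_1}\,N$. The constant $A_1\ge1$ is fixed in §5.3. We use a discrete version of the higher-order Gaussian kernels of [13]:
$$\chi(\zeta)=e^{-u}\sum_{i<\Lambda}\frac{u^i}{i!},\qquad u=4\sigma^2\sin^2(\zeta/2),\qquad \mathsf K_m=\frac1{2\pi}\int_{-\pi}^\pi e^{-\mathrm im\xi}\chi(\xi)\,d\xi .$$
For $|\xi|\le\pi$ and $|\eta|\le1$,
$$|\chi(\xi+\mathrm i\eta)|\le2^\Lambda e^{-\operatorname{Re}u+|u|/2}\le2^\Lambda\exp(-2\sigma^2\xi^2/\pi^2+6\sigma^2\eta^2).$$
So $\chi$ is a $(\sigma,\Lambda)$-filter. Also $\sum_m\mathsf K_m=1$.

Write $\mathcal E$ for any quantity bounded in absolute value by $Ce^{B\Lambda-cN^2/\sigma^2}$. Fixed powers of $N/\sigma$ can be absorbed in $\mathcal E$. Since $\sigma^2\ge N$, the quantity $Ne^{B\Lambda-cN}$ is also of this form.

For fixed $a\in(0,1]$, shift the periodic integral defining $\mathsf K_m$ to $\operatorname{Im}\zeta=-\operatorname{sign}(m)\,aN/(2B\sigma^2)$. Then (4) gives
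$$\sum_{|m|\ge aN}|\mathsf K_m|+N\sup_{|m|\ge aN}|\mathsf K_m|=\mathcal E. \tag{9}$$

**Lemma 10.** *There is a constant $C_2$ such that, for $z\in\{b,p\}$ and $j\in\mathcal I$,*
$$|(\mathsf K*z)_j-z_j|\le C\Lambda N^{-s/2}\Big(\frac{C_2\sigma^2l}{N\Lambda}\Big)^{l/2}+\mathcal E .$$

*Proof.* We first localise with a cutoff of Ehrenpreis type. Take $l$ independent uniform variables on $\{0,\dots,\lceil\varepsilon N/(8l)\rceil-1\}$. Let $I_m$ be the distribution function of their sum plus $\lceil\varepsilon N/4\rceil$. Then $I_m=0$ for $m<\varepsilon N/4$, $I_m=1$ for $m\ge\varepsilon N/2$, and $|\Delta^iI|\le(Cl/N)^i$ for $i\le l$.

By (9), replacing $z$ by $Iz$ changes $(\mathsf K*z)_j-z_j$ by $\mathcal E$. Leibniz's rule reads
$$\Delta^l(Iz)_m=\sum_{i=0}^l\binom li(\Delta^{l-i}I)_m(\Delta^iz)_{m+l-i}.$$
Every nonzero term has $m+l-i\ge\varepsilon N/4$, so Lemma 9 applies. Using $l\le N$ and $l^s\le C^l$, we obtain
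$$\|\Delta^l(Iz)\|_\infty\le C^lN^{-s}(l/N)^{(l-s)/2}\le C^lN^{-s/2}(l/N)^{l/2}. \tag{10}$$

Next, $Iz-\mathsf K*(Iz)=\mathsf R*\Delta^l(Iz)$, where the sequence $\mathsf R$ has Fourier series
$$\hat{\mathsf R}(\xi)=\frac{1-\chi(\xi)}{(e^{-\mathrm i\xi}-1)^l}.$$
For real $\xi$ we have $|e^{-\mathrm i\xi}-1|=\sqrt u/\sigma$ and $|u'|\le2\sigma\sqrt u$. With $v=eu/\Lambda$, we also have
$$1-\chi=\mathbb P(\operatorname{Poisson}(u)\ge\Lambda)\le\min(1,v^\Lambda),\qquad|\chi'|=\pi_{\Lambda-1}(u)|u'|\le\frac\Lambda u(1-\chi)|u'| .$$
Since $1\le l\le\Lambda$, these estimates give
$$|\hat{\mathsf R}|+\sigma^{-1}|\hat{\mathsf R}'|\le C\sqrt\Lambda\,(e\sigma^2/\Lambda)^{l/2}\min(1,v^{-1/2}).$$
On $[-\pi,\pi]$ we have $v\ge c\sigma^2\xi^2/\Lambda$, so $\int_{-\pi}^\pi\min(1,v^{-1})\,d\xi\le C\sqrt\Lambda/\sigma$. Cauchy–Schwarz with weight $1+m^2/\sigma^2$, followed by Parseval's identity, yields
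$$\|\mathsf R\|_{\ell^1}\le C\sigma^{1/2}\big(\|\hat{\mathsf R}\|_2+\sigma^{-1}\|\hat{\mathsf R}'\|_2\big)\le C\Lambda\,(e\sigma^2/\Lambda)^{l/2}.$$
Combine this with (10). ∎

### 5.3 Removing the random clock: proof of Proposition 8

By the inverse function theorem, there is a function $\psi$, analytic near a small square $\mathcal Q_r$, with
$$\mathbb Ee^{\mathrm i\psi(\zeta)\tau_1}=e^{\mathrm i\zeta},\qquad\psi(0)=0,\quad\psi'(0)=1,\quad|\psi|\le\gamma .$$
By the exponential moment assumption, we can choose $C_0\ge C_1$ so large that
$$\mathbb E\big[e^{\gamma T_m}\mathbf 1_{\{T_m>C_0N\}}\big]\le e^{-N}\qquad(m\le2C_1N). \tag{11}$$
Let $A_1$ be the constant of Lemma 6 for this $\psi$ and $C_0$. For integers $|j|\le C_1N$, define
$$\Gamma_j(t)=\mathbf 1_{\{0\le t\le C_0N\}}\ \frac1{2\pi}\operatorname{Re}\int_{-r}^re^{\mathrm i(t\psi(\zeta)-j\zeta)}\chi(\zeta)\,d\zeta .$$
Lemma 6, with $(-j,-t)$ in place of $(y,t)$, gives
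$$|\Gamma_j(t)|\le C\sigma^{-1}\exp\Big(B\Lambda-\frac{(t-j)^2}{8B\sigma^2}\Big). \tag{12}$$
From the sample $T^{(1)},\dots,T^{(n)}$, set
$$\tilde p_j=\frac Nn\sum_{i=1}^n\Gamma_j(T^{(i)}),\qquad\tilde b_j=1-\frac1N\sum_{-N\le i\le j}\tilde p_i .$$

*Mean.* We claim that $N\big(\mathbb E\Gamma_j(T_m)-\mathsf K_{j-m}\big)=\mathcal E$, uniformly in $m\ge1$.

If $m\le2C_1N$, then by (11) removing the indicator changes $\mathbb E\Gamma_j(T_m)$ by $O(e^{B\Lambda-N})$. Without the indicator, the expectation is
$$\frac1{2\pi}\int_{-r}^re^{\mathrm i(m-j)\xi}\chi(\xi)\,d\xi=\mathsf K_{j-m}+O(e^{B\Lambda-cN}).$$
If $m>2C_1N$, then $N\mathsf K_{j-m}=\mathcal E$ by (9). Moreover, $N\,\mathbb E\Gamma_j(T_m)=\mathcal E$ by (12) and the Chernoff bound $\mathbb P(T_m<3C_1N/2)\le e^{-cN}$. This proves the claim.

Averaging over $M$ gives $\mathbb E\tilde p_j=(\mathsf K*p)_j+\mathcal E$. Summing over the index, and using (9) for the omitted indices below $-N$, gives $\mathbb E\tilde b_j=(\mathsf K*b)_j+\mathcal E$.

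*Variance.* The renewal measure $\sum_m\mathbb P(T_m\in\cdot)$ gives uniformly bounded mass to unit intervals. Since $p$ is bounded, (12) yields
$$\operatorname{Var}\tilde p_j\le\frac Nn\sum_mp_m\,\mathbb E\Gamma_j(T_m)^2\le Ce^{2B\Lambda}\frac N{n\sigma}.$$
The same bound holds for $\tilde b_j$ by Minkowski's inequality.

By Lemma 10, the error in Proposition 8 is therefore at most
$$C\Lambda N^{-s/2}\Big(\frac{C_2\sigma^2l}{N\Lambda}\Big)^{l/2}+Ce^{B\Lambda}\Big(\sqrt{\frac N{n\sigma}}+e^{-cN^2/\sigma^2}\Big). \tag{13}$$

*Case $\rho\le1$.* Take $l=\Lambda=s$ and $\sigma=\sqrt{A_1}\,Nn^{-1/(2s+1)}$, which lies in the permitted range. Then (13) is $O(n^{-s/(2s+1)})$. This suffices because $\mathcal L$ is bounded.

*Case $\rho>1$.* Take $\sigma^2=A_1N$, $l=s+\lfloor c'\mathcal L\rfloor$ and $\Lambda=\lceil e^4C_2A_1\rceil\,l$. Then (13) is at most
$$CN^{-s/2}\big(le^{-2l}+e^{Cl}(\rho^{-1/2}+e^{-cN})\big).$$
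For a small enough constant $c'>0$, this is at most $CN^{-s/2}e^{-c\mathcal L}$. ∎

### 5.4 The estimator of $f(x_0)$

For $m\in\mathcal I$, each coordinate of $V_m/N$ has mean at most $x_0+3\varepsilon\mu$ and variance $O(1/N)$. Also
$$\bar F(x_0+4\varepsilon\mu)\ge\alpha-4\varepsilon\mu L\ge\alpha/2.$$
Hence $b_m\ge b_*:=\frac12(\alpha/2)^d$ on $\mathcal I$ for large $N$. Project $\tilde b_m$ onto $[b_*,1]$ and $\tilde p_m$ onto $[0,kL\mu]$. This does not increase their errors.

Differentiating (1) gives
$$D(t)=\frac{\sum_m\pi_m(\theta t)\,N(a_m-a_{m+1})}{\big(\sum_m\pi_m(\theta t)\,a_m\big)^{1-1/\theta}}.$$
When $m,m+1\in\mathcal I$, we may write
$$N(a_m-a_{m+1})=\frac{p_{m+1}}{\sum_{i=0}^{k-1}a_m^ia_{m+1}^{k-1-i}}.$$
Let $t\in[t_-,t_+]$, with $t_\pm$ as in Lemma 7. By the Poisson tail bound, restricting both sums to such $m$ changes $D(t)$ by $O(e^{-cN})$.

Define $\tilde D(t)$ by this restricted formula, with $\tilde p_m$ and $\tilde b_m^{1/k}$ in place of $p_m$ and $a_m$. All denominators and all arguments of roots are bounded below, so each operation is Lipschitz. Proposition 8 gives
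$$\mathbb E|\tilde D(t)-D(t)|\le C\big(n^{-s/(2s+1)}+N^{-s/2}\big)e^{-c\mathcal L}.$$

Now apply Lemma 7 with a new parameter $\Lambda'=1+c''\mathcal L$, and set
$$\tilde f(x_0)=\int_{t_-}^{t_+}\beta(t)\tilde D(t)\,dt .$$
Extend $f$ to $(-\infty,0)$ by its Taylor polynomial of degree $s-1$ at $0$. Use (3), Lemma 7, and then (5) with $h=\sqrt{AN/\Lambda'}$. This gives
$$\begin{aligned}\int\beta(t) D(t)\,dt&=\int f(y/N)K(y-y_0)\,dy+O(e^{B\Lambda'-cN})\\&=f(x_0)+O\big((N\Lambda')^{-s/2}+e^{B\Lambda'-cN}\big).\end{aligned}$$
Therefore
$$\mathbb E|\tilde f(x_0)-f(x_0)|\le C(N\Lambda')^{-s/2}+Ce^{B\Lambda'-c\mathcal L}\big(n^{-s/(2s+1)}+N^{-s/2}\big).$$
For a small enough constant $c''>0$, we have $e^{B\Lambda'-c\mathcal L}\le C\mathcal L^{-s/2}$. The right side is then at most $Cr_{n,N}$. ∎

## 6. Lower bounds

Fix $f_0(x)=\lambda e^{-\lambda x}$, with $0<\lambda\le\min\{L/2,1/10\}$ and $e^{-\lambda x_0}>\alpha$. The constraints defining $\mathcal F$ hold strictly at $f_0$. Below, $c_*$ denotes a sufficiently small positive constant, and $N$ is large.

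By Lemma 5, the data can be simulated from $dn$ copies of $J$. Le Cam's two-point method [14, Ch. 2] therefore gives the following principle.

> If $f_1\in\mathcal F$, and the chi-square divergence of the law of $J$ under $f_1$ from its law under $f_0$ is at most $C/n$, then $R_{n,N}\ge c|f_1(x_0)-f_0(x_0)|$.

### 6.1 The sampling term

Let $\varphi\in C_c^\infty((-x_0/2,x_0/2))$ satisfy $\int\varphi=0$ and $\varphi(0)=1$. With $h=n^{-1/(2s+1)}$, take
$$f_1(x)=f_0(x)+c_*h^s\varphi((x-x_0)/h).$$
Then $f_1\in\mathcal F$. The divergence between the laws of $X_1$ is $O(h^{2s+1})=O(1/n)$, and the divergence between the laws of $J$ is no larger. Thus $R_{n,N}\ge cn^{-s/(2s+1)}$.

### 6.2 The logarithmic term

For $1\le\Lambda\le N$, put $\omega=\sqrt{N\Lambda}$ and
$$\varphi(x)=e^{-N(x-x_0)^2/2}\cos\big(\omega(x-x_0)\big),\qquad f_1=f_0+c_*\omega^{-s}\Big(\varphi-f_0\int_0^\infty\varphi\Big).$$
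We have $\|\varphi^{(i)}\|_\infty\le C\omega^i$ for $i\le s$, $|\varphi|\le Cf_0$ on $\mathbb R_+$, and $\int|\varphi|\le\sqrt{2\pi/N}$. So $f_1\in\mathcal F$ and $|f_1(x_0)-f_0(x_0)|\ge c\omega^{-s}$.

Let
$$P_j=\int f_0(x)u_j(Nx)\,dx,\qquad E_j=\int\varphi(x)u_j(Nx)\,dx.$$
Since $\sum_ju_j=1$ on $\mathbb R_+$, we have $\sum_jE_j=\int_0^\infty\varphi$ and $\sum_j|E_j|\le\sqrt{2\pi/N}$. By (2), the divergence equals
$$c_*^2\omega^{-2s}\Big(\sum_j\frac{E_j^2}{P_j}-\Big(\sum_jE_j\Big)^2\Big)\le CN^{-s-1/2}\sup_j\frac{|E_j|}{P_j}. \tag{14}$$

Let $U\in[0,\delta]$ have density $u_0/\mu$ and be independent of $S_j$. Then $U+S_j$ has density $u_j/\mu$, and so
$$\frac{|E_j|}{P_j}\le Ce^{\lambda\delta j/N}\,\big|\mathbb E\varphi\big((U+S_j)/N\big)\big|.$$
We bound the modulus of the expectation in three ranges.

- If $j\le x_0N/(4\delta)$, then $(U+S_j)/N\le x_0/2$. The bound is $e^{-cN}$.
- If $j\ge4x_0N/\mu$, then $S_j\ge\mu j/2$ outside an event of probability at most $e^{-cj}$, by Hoeffding's inequality. When $S_j\ge\mu j/2$, we have $(U+S_j)/N-x_0\ge\mu j/(4N)$. The bound is $2e^{-cj}$.
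- In the remaining range, $j\asymp N$. Write $\varphi(x)=\operatorname{Re}\mathbb Ee^{\mathrm iW(x-x_0)}$, with $W$ Gaussian of mean $\omega$ and variance $N$. Since $Y$ has a density, $|\phi(\xi)|\le e^{-c\min(\xi^2,1)}$. The bound is
$$\mathbb E|\phi(W/N)|^j\le\mathbb P(W<\omega/2)+e^{-cj\omega^2/N^2}\le2e^{-c\Lambda}.$$

Hence (14) is at most $CN^{-s-1/2}e^{-c_3\Lambda}$ for some $c_3\in(0,1]$.

Suppose $\log(e+\rho)\le c_3N$. Then we may take $\Lambda=c_3^{-1}\log(e+\rho)$, and the divergence is at most $C/n$. Thus
$$R_{n,N}\ge c\big(N\log(e+\rho)\big)^{-s/2}\ge cN^{-s}.$$
Together with §6.1, this proves $R_{n,N}\ge cr_{n,N}$ whenever $\log(e+\rho)\le c_3N$. This range includes all $n\le e^{c_3N/2}$.

### 6.3 Perturbations that are exactly invisible

Assume (X). The numbers $\xi_1,\xi_2$ are nonzero, because $|\phi|<1$ on $\mathbb R\setminus\{0\}$. Consider the real-linear forms
$$\lambda_i(w)=\operatorname{Im}\big(w/\phi'(\xi_i)\big),\qquad w\in\mathbb C,\quad i=1,2.$$
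By (X) they are distinct, and both are positive on some open sector. So we can fix $w$ with
$$\lambda_1(w),\lambda_2(w)>2\lambda,\qquad|\xi_1|e^{-\lambda_1(w)x_0}\ne|\xi_2|e^{-\lambda_2(w)x_0}.$$
The inverse function theorem gives points
$$\zeta_i=\xi_i+\frac{w}{N\phi'(\xi_i)}+O(N^{-2})\qquad\text{with}\qquad\phi(\zeta_1)=\phi(\zeta_2)=\phi(\xi_1)+\frac wN .$$

Put $H(x)=e^{\mathrm iN\zeta_1x}-e^{\mathrm iN\zeta_2x}$. Then $H(0)=0$ and $\mathbb EH(S_j/N)=0$ for all $j$. Moreover,
$$|H^{(i)}(x)|\le CN^ie^{-\lambda x}\quad(x\ge0,\ i\le s+2),\qquad|H'(x_0)|\ge cN.$$
Multiply $H$ by a unimodular constant so that $H'(x_0)$ is real, and set
$$f_1=f_0+c_*N^{-s-1}\operatorname{Re}H' .$$
Then $f_1\in\mathcal F$ and $|f_1(x_0)-f_0(x_0)|\ge cN^{-s}$. The two densities give the same sequence $(q_j)$, and hence the same law of $T$.

This completes Theorem 2 and shows that $R_{n,N}\ge cN^{-s}$ for all $n$. When $\log(e+\rho)>c_3N$, the middle term of $r_{n,N}$ is $O(N^{-s})$. So Theorem 3(b) is also complete. ∎

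Both densities here are comparable to $e^{-\lambda x}$, and their first two derivatives are $O(e^{-\lambda x})$ for fixed $N$. So for uniform shortening laws, non-uniqueness persists under the hypotheses $(H_2)$–$(H_4)$ of [1].

### 6.4 Proof of Proposition 4

Take $f_1$ from §6.1 with $h=1$. It agrees with $f_0$ on $[0,x_0/2]$ and differs from it at $x_0$ by a constant independent of $k$ and $N$.

Let $m=\lfloor Nx_0/(2\delta)\rfloor$. No telomere loses more than $x_0/2$ in $m$ divisions, so $b_0,\dots,b_m$ are the same under both densities. The total variation distance between the two laws of $M$, and hence of $T$, is therefore at most $b_m=a_m^k$.

The number $a_m$ does not depend on $k$. By the law of large numbers it tends to $e^{-\lambda\mu x_0/(2\delta)}<1$ as $N\to\infty$. So for large $N$, the distance between the laws of the two samples is at most $ne^{-ck}\le\frac12$. The two-point method concludes the proof. ∎
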